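\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbF}{\mathbb F}
\newcommand{\Lt}{\mathrm L^2}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Normal contractions of several variables for non-bilinear Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
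\maketitle

\begin{abstract}
By results of Brigati and Hartarsky and of Puchert, non-bilinear Dirichlet forms are compatible with normal contractions of one real variable. We extend this to all $1$-Lipschitz maps $\phi:\bbR^n\to\bbR^k$ fixing the origin, through a sharp inequality between spherical averages of the form. Neither locality, homogeneity nor symmetry is assumed. For symmetric forms and $k=1$, we also show that the energy seminorm of $\phi(f_1,\dots,f_n)$ is at most twice the sum of those of the $f_i$, whatever $n$ is, and that the factor two can be dropped for homogeneous forms. The Euclidean norm is critical here: for contractions with respect to the $\ell^q$ norm, $1\le q\le2$, the best constant is of order $n^{1/q-1/2}$. In particular, the classical inequality for $\ell^1$ contractions fails outside the bilinear setting, by a factor of exact order $\sqrt n$.
\end{abstract}

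\section{Introduction}
\label{sec:intro}
\subsection{Setting}
\subsubsection{Bilinear Dirichlet forms}
Fix a $\sigma$-finite measure space $(X,m)$. A bilinear Dirichlet form can be identified with a densely defined, lower semicontinuous (l.s.c.) quadratic functional $\cE:\Lt(X,m)\to[0,\infty]$ which does not increase under $f\mapsto0\vee f\wedge1$. Such a form is automatically compatible with contractions of any number of variables. Namely, if $\phi:\bbR^n\to\bbR$ satisfies $\phi(0)=0$ and $|\phi(a)-\phi(b)|\le\sum_i|a_i-b_i|$, then
\begin{equation}
\label{eq:classical}
\|\phi(f_1,\dots,f_n)\|_\cE\le\sum_{i=1}^n\|f_i\|_\cE,\qquad\forall f_1,\dots,f_n\in\Lt(X,m),
\end{equation}
where $\|f\|_\cE=\cE(f)^{1/2}$. See \cite[Theorem I.4.12]{MR}.

\subsubsection{Non-bilinear Dirichlet forms}
For $\alpha\ge0$, write $H_\alpha(f,g)=(g-\alpha)\vee f\wedge(g+\alpha)$. By a \emph{non-bilinear Dirichlet form} we mean a convex l.s.c.\ functional $\cE:\Lt(X,m)\to[0,\infty]$, not identically infinite, such that
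\begin{align}
\label{eq:minmax}
\cE(f\vee g)+\cE(f\wedge g)&\le\cE(f)+\cE(g),\\
\label{eq:H}
\cE(H_\alpha(f,g))+\cE(H_\alpha(g,f))&\le\cE(f)+\cE(g)
\end{align}
for all $f,g\in\Lt(X,m)$ and $\alpha\ge0$. This is the class of Cipriani and Grillo \cite{CG}, as described in \cite[Theorem 1.3]{BH}; see also \cite{Puc}. For densely defined $\cE$, the two inequalities say that the gradient flow of $\cE$ preserves order and contracts $\mathrm L^\infty$ distances. General domains are discussed in \cite{BDS}.

We call $\cE$ \emph{symmetric} if $\cE(-f)=\cE(f)$ for all $f$. A symmetric form is minimal at $0$, and we always normalise it by $\cE(0)=0$. Its \emph{energy seminorm} is
\[\|f\|_\cE=\inf\{c>0:\cE(f/c)\le1\}\in[0,\infty],\]
and its \emph{energy space} is the set where this is finite. For $p\in[1,\infty)$, a symmetric form is \emph{$p$-homogeneous} if $\cE(cf)=c^p\cE(f)$ for all $f$ and $c>0$. In that case $\|f\|_\cE=\cE(f)^{1/p}$. With this notation, \eqref{eq:classical} makes sense for every symmetric form.

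We write $|\cdot|$ for the Euclidean norm and $|\cdot|_q$ for the $\ell^q$ norm. The set of \emph{normal contractions} from $\bbR^n$ to $\bbR^k$ is
\[\Phi_{n,k}=\left\{\phi:\bbR^n\to\bbR^k:\phi(0)=0,\ |\phi(a)-\phi(b)|\le|a-b|\ \ \forall a,b\in\bbR^n\right\}.\]
An \emph{$\ell^q$ contraction} is a function $\phi:\bbR^n\to\bbR$ which vanishes at $0$ and is $1$-Lipschitz for $|\cdot|_q$. We aim to determine how these maps act on non-bilinear Dirichlet forms.

\subsection{Background}
\subsubsection{Bilinear setting}
Normal contractions have been central to the theory since Beurling and Deny \cite{BD}; we refer to \cite{BoHi,MR} for their use in functional calculus. To prove \eqref{eq:classical}, one approximates $\cE$ by bounded forms and restricts these to simple functions. The result is the energy of a weighted graph with a killing term, for which the inequality can be checked edge by edge. The number of variables plays no role in this argument.

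\subsubsection{Non-bilinear setting}
Without such a representation, already the case of one variable takes work. Non-decreasing contractions were treated by B\'enilan and Picard \cite{BP} and by Claus \cite{Cla}. Brigati and Hartarsky \cite[Theorem 1.2]{BH} proved that a non-bilinear Dirichlet form satisfies
\begin{equation}
\label{eq:BH}
\cE(\phi(f))\le\cE(f),\qquad\forall\phi\in\Phi_{1,1},\quad\forall f\in\Lt(X,m),
\end{equation}
precisely when it is symmetric. Puchert \cite{Puc} then showed that, among proper l.s.c.\ functionals, non-bilinear Dirichlet forms are characterised by
\begin{equation}
\label{eq:Puchert}
\cE(w+\phi(f))+\cE(w-\phi(f))\le\cE(w+f)+\cE(w-f)
\end{equation}
for all $\phi\in\Phi_{1,1}$ and $w,f\in\Lt(X,m)$. To our knowledge, this is the strongest contraction property available for the whole class. It is the form of the second Beurling--Deny criterion adopted in \cite{SZ,BDS}.

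Functions of several variables have mostly been considered for $p$-homogeneous energies. Kajino and Shimizu \cite{KS} include \eqref{eq:classical} in their \emph{generalized $p$-contraction property}, which they take as an axiom and verify for concrete energies on fractals. In their introduction they note that it is not known whether \eqref{eq:classical} follows from compatibility with $f\mapsto0\vee f\wedge1$. In a local framework with energy measures, Eriksson-Bique and Murugan \cite{EM} derive from their axioms an estimate for Lipschitz functions of several variables. For a general symmetric form, we know of no earlier proof that a Lipschitz function of two elements of the energy space, vanishing at the origin, stays in that space.

\paragraph{Examples}
For the usual nonlocal forms $\iint\psi(u(x)-u(y))\dd x\dd y$, with $\psi$ even, convex and zero at $0$, inequality \eqref{eq:classical} follows from a pointwise estimate. The next family turns out to behave differently.

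\begin{ex}
\label{ex:lovasz}
Let $X$ be finite, with the counting measure. A \emph{connectivity function} is a map $\mu:2^X\to[0,\infty)$ such that, for all $A,B\subset X$,
\[\mu(\varnothing)=0,\qquad\mu(X\setminus A)=\mu(A),\qquad\mu(A\cup B)+\mu(A\cap B)\le\mu(A)+\mu(B).\]
Its Lov\'asz extension $\cL(u)=\int_\bbR\mu(\{u>t\})\dd t$ is a $1$-homogeneous non-bilinear Dirichlet form (see Lemma~\ref{lem:forms}).
\end{ex}

\subsection{Main results}
Our main theorem extends \eqref{eq:BH} and \eqref{eq:Puchert} to all dimensions. Below, $\bbE$ denotes expectation.

\begin{thm}
\label{th:sphere}
Let $\cE$ be a non-bilinear Dirichlet form. Let $n,k\ge1$ and $N\ge\max(n,k,n+k-2)$, and let $\theta$ be uniformly distributed on the unit sphere of $\bbR^N$. Then, for all $\phi\in\Phi_{n,k}$, $f\in\Lt(X,m;\bbR^n)$ and $w\in\Lt(X,m)$,
\begin{equation}
\label{eq:sphere}
\bbE\,\cE\Big(w+\sum_{j=1}^k\theta_j\phi_j(f)\Big)\le\bbE\,\cE\Big(w+\sum_{i=1}^n\theta_if_i\Big).
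\end{equation}
\end{thm}

When $n=k=N=1$, the variable $\theta$ is a random sign, so \eqref{eq:sphere} is exactly \eqref{eq:Puchert}. For symmetric $\cE$ and $w=0$ it becomes \eqref{eq:BH}. Neither of these results is used in our proof. For real-valued $\phi$ one may always take $N=n$, and the case $n=k=N=2$ covers contractions of the complex plane. Equality holds in \eqref{eq:sphere} whenever $\phi$ is a linear isometry.

Our second result involves the functions $f_i$ only one at a time, with constants independent of $n$.

\begin{thm}
\label{th:free}
Let $\cE$ be a non-bilinear Dirichlet form, let $\phi\in\Phi_{n,1}$ and let $f\in\Lt(X,m;\bbR^n)$.
\begin{enumerate}
\item If $\lambda_1,\dots,\lambda_n>0$ add up to $1$ and $v=\phi(\lambda_1f_1,\dots,\lambda_nf_n)$, then, for all $w\in\Lt(X,m)$,
\begin{equation}
\label{eq:free}
\cE\left(w+\frac v2\right)+\cE\left(w-\frac v2\right)\le\sum_{i=1}^n\lambda_i\big(\cE(w+f_i)+\cE(w-f_i)\big).
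\end{equation}
\item If $\cE$ is symmetric, then $\|\phi(f)\|_\cE\le2\sum_{i=1}^n\|f_i\|_\cE$.
\item If $\cE$ is $p$-homogeneous for some $p\ge1$, then $\|\phi(f)\|_\cE\le\sum_{i=1}^n\|f_i\|_\cE$.
\end{enumerate}
\end{thm}

Thus, every Lipschitz function $\bbR^n\to\bbR$ vanishing at $0$ operates on the energy space of every symmetric form. For indicator functions in Example~\ref{ex:lovasz}, a bound of this kind goes back to Razborov's theorem on submodular complexity measures \cite{Raz}.

The last item differs from \eqref{eq:classical} only in the norm put on $\bbR^n$. That difference cannot be removed. Let $K_q(n)$ be the least constant such that
\[\|\phi(f)\|_\cE\le K_q(n)\sum_{i=1}^n\|f_i\|_\cE\]
for all symmetric non-bilinear Dirichlet forms on all measure spaces, all $\ell^q$ contractions $\phi$ on $\bbR^n$ and all $f$. Theorem~\ref{th:free} gives $K_q(n)\le2$ for $q\ge2$.

\begin{thm}
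\label{th:optimal}
For all $n\ge1$ and $q\in[1,2]$,
\begin{equation}
\label{eq:K}
\frac1{17}\,n^{\frac1q-\frac12}\le K_q(n)\le2\,n^{\frac1q-\frac12}.
\end{equation}
Moreover, for each $p\in[1,\infty)$ there are a $p$-homogeneous non-bilinear Dirichlet form $\cE$ on a finite set, an $\ell^q$ contraction $\phi$ and functions $f_1,\dots,f_n$ with
\begin{equation}
\label{eq:lower}
\|\phi(f)\|_\cE\ge\frac1{17}\,n^{\frac1q-1+\frac1{2p}}\sum_{i=1}^n\|f_i\|_\cE>0.
\end{equation}
\end{thm}

Taking $q=1$, we see that \eqref{eq:classical} fails by an unbounded factor for every degree of homogeneity, including $p=2$. The implication left open in \cite{KS} is therefore false, even if \eqref{eq:minmax} and \eqref{eq:Puchert} are added to the hypotheses.

Theorems~\ref{th:sphere} and~\ref{th:free} both come from a reduction to a hyperbolic differential inequality. Let $\cG_{n,k}$ be the set of smooth convex functions $G:\bbR^k\times\bbR^n\to[0,\infty)$ such that
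\begin{equation}
\label{eq:wave}
\Delta_yG(y,z)\le\Delta_zG(y,z),\qquad\forall(y,z)\in\bbR^k\times\bbR^n.
\end{equation}
For $k=1$ these are the smooth non-negative convex subsolutions of the wave equation.

\begin{lem}
\label{lem:reduction}
Let $\nu,\nu'$ be compactly supported probability measures on $\bbR^k\times\bbR^n$ such that $\int G\dd\nu\le\int G\dd\nu'$ for all $G\in\cG_{n,k}$. Then the same inequality holds for
\[G(y,z)=\cE\big(w+y\cdot\phi(f)+z\cdot f\big),\]
for any non-bilinear Dirichlet form $\cE$, any $\phi\in\Phi_{n,k}$, $f\in\Lt(X,m;\bbR^n)$ and $w\in\Lt(X,m)$.
\end{lem}

Several ideas in the proofs have earlier sources. Lemma~\ref{lem:reduction} rests on the fact that the Hessian of a regularised form is a graph energy. In finite dimension, this is the known description of smooth $\mathrm L^\natural$-convex functions \cite{MS}. Turning signs of second derivatives into inequalities between expectations is the method behind the Slepian and Sudakov--Fernique comparison theorems \cite{Kah,LT} and their analogues for elliptical laws \cite{AR}. For suprema of random sums, the counterparts of our inequalities are the contraction principles of \cite{LT,Mau}. What we need beyond Gaussian comparison is to work with spheres of low dimension, and with finitely supported measures. The identity we use for spheres is related to \'Asgeirsson's mean value theorem \cite{Asg}, and it gains two dimensions much as Bezdek and Connelly do in their work on the Kneser--Poulsen conjecture \cite{BC}.

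\subsection{Plan of the paper}
Lemma~\ref{lem:reduction} is proved in Section~\ref{sec:reduction}. Section~\ref{sec:contraction} contains two estimates for the class $\cG_{n,k}$, from which Theorems~\ref{th:sphere} and~\ref{th:free} follow. The examples for Theorem~\ref{th:optimal} are built from Reed--Muller codes in Section~\ref{sec:optimal}. Section~\ref{sec:future} lists the questions we leave open.

\section{Reduction to a hyperbolic inequality}
\label{sec:reduction}
In this section $\cE$ is an arbitrary non-bilinear Dirichlet form.

\subsection{Preliminaries}
For $\eps>0$, consider the Moreau--Yosida regularisation
\[\cE_\eps(f)=\min_{u\in\Lt(X,m)}\left(\cE(u)+\frac1{2\eps}\|u-f\|_2^2\right).\]
We use the following facts, valid for any proper convex l.s.c.\ functional on a Hilbert space \cite[Chapter II]{Bre}. The minimum is attained at a unique point $J_\eps f$. The functional $\cE_\eps$ is convex and Fr\'echet differentiable, and its gradient $(\mathrm{id}-J_\eps)/\eps$ is Lipschitz. Finally, $\cE_\eps\uparrow\cE$ pointwise as $\eps\downarrow0$.

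The next lemma is known (see \cite{CG,BDS}). We include a short proof from \eqref{eq:minmax} and \eqref{eq:H}.

\begin{lem}
\label{lem:resolvent}
Let $f,g\in\Lt(X,m)$ and $\alpha\ge0$. If $f\le g$, then $J_\eps f\le J_\eps g$. If $|f-g|\le\alpha$, then $|J_\eps f-J_\eps g|\le\alpha$.
\end{lem}
\begin{proof}
Put $u=J_\eps f$ and $v=J_\eps g$. In the first case let $\delta=(u-v)_+$, so that $(u-\delta,v+\delta)=(u\wedge v,u\vee v)$. In the second case let $\delta=(u-v-\alpha)_+-(v-u-\alpha)_+$, so that $(u-\delta,v+\delta)=(H_\alpha(u,v),H_\alpha(v,u))$. Either way,
\[\cE(u-\delta)+\cE(v+\delta)\le\cE(u)+\cE(v).\]
Furthermore, pointwise,
\[(u-\delta-f)^2+(v+\delta-g)^2-(u-f)^2-(v-g)^2=2\delta\big(\delta-(u-v)+f-g\big).\]
This equals $2\delta(f-g)$ in the first case and $2\delta(f-g-\alpha\sgn\delta)$ in the second, so it is non-positive. Hence the pair $(u-\delta,v+\delta)$ does at least as well as $(u,v)$ in the sum of the two minimisation problems. By uniqueness $\delta=0$, which is the claim.
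\end{proof}

\begin{lem}
\label{lem:hessian}
Let $A_1,\dots,A_d\subset X$ be disjoint sets of finite measure. For $a\in\bbR^d$, set $\iota(a)=\sum_ja_j\one_{A_j}$. Let $F$ be the convolution of $\cE_\eps\circ\iota$ with a smooth compactly supported probability density on $\bbR^d$. Then, for each $a\in\bbR^d$, there are numbers $c_{jl},\kappa_j\ge0$ such that
\begin{equation}
\label{eq:hessian}
\sum_{j,l}\partial_j\partial_lF(a)\,b_jb_l=\sum_{j<l}c_{jl}(b_j-b_l)^2+\sum_j\kappa_jb_j^2,\qquad\forall b\in\bbR^d.
\end{equation}
\end{lem}
\begin{proof}
The function $F_0=\cE_\eps\circ\iota$ is of class $C^1$, with
\[\partial_jF_0(a)=\frac1\eps\int_{A_j}\big(a_j-J_\eps\iota(a)\big)\dd m.\]
Let $(e_l)$ be the canonical basis of $\bbR^d$, let $e=(1,\dots,1)$ and $\alpha>0$. By Lemma~\ref{lem:resolvent}, we have $J_\eps\iota(a+\alpha e_l)\ge J_\eps\iota(a)$ and $J_\eps\iota(a+\alpha e)\le J_\eps\iota(a)+\alpha$. Therefore
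\[\partial_jF_0(a+\alpha e_l)\le\partial_jF_0(a)\le\partial_jF_0(a+\alpha e),\qquad\forall l\ne j.\]
These inequalities hold for all $a$, so they pass to $F$. Letting $\alpha\downarrow0$ gives
\[c_{jl}:=-\partial_j\partial_lF(a)\ge0\quad(l\ne j),\qquad\kappa_j:=\sum_{l=1}^d\partial_j\partial_lF(a)\ge0.\]
With these coefficients, \eqref{eq:hessian} follows by expanding the squares.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduction}}
The coefficients in \eqref{eq:hessian} depend on the base point $a$. This does no harm, since the two sides of \eqref{eq:wave} are evaluated at the same point.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $\overline\cG$ be the closure of $\cG_{n,k}$ for locally uniform convergence. As $\nu$ and $\nu'$ have compact support, $\int G\dd\nu\le\int G\dd\nu'$ for all $G\in\overline\cG$. By monotone convergence, it is enough to show that, for each $\eps>0$, the function
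\[G_\eps(y,z)=\cE_\eps\big(w+y\cdot\phi(f)+z\cdot f\big)\]
belongs to $\overline\cG$.

Suppose first that $w$ and $f$ are simple. Write $w=\sum_jw_j\one_{A_j}$ and $f=\sum_j\xi_j\one_{A_j}$, with $w_j\in\bbR$, $\xi_j\in\bbR^n$ and disjoint sets $A_1,\dots,A_d$ of finite measure. Since $\phi(0)=0$, we have $\phi(f)=\sum_j\phi(\xi_j)\one_{A_j}$. With $F$ as in Lemma~\ref{lem:hessian}, the function
\[\widetilde G(y,z)=F\Big(\big(w_j+y\cdot\phi(\xi_j)+z\cdot\xi_j\big)_{j=1}^d\Big)\]
is smooth, convex and non-negative. At a given point $(y,z)$, we apply \eqref{eq:hessian} once for each coordinate of $y$ and of $z$, and obtain
\begin{align*}
\Delta_z\widetilde G-\Delta_y\widetilde G={}&\sum_{j<l}c_{jl}\left(|\xi_j-\xi_l|^2-|\phi(\xi_j)-\phi(\xi_l)|^2\right)\\
&+\sum_j\kappa_j\left(|\xi_j|^2-|\phi(\xi_j)|^2\right)\ge0.
\end{align*}
Thus $\widetilde G\in\cG_{n,k}$. As the support of the mollifier shrinks to $\{0\}$, the function $\widetilde G$ tends to $G_\eps$ locally uniformly, so $G_\eps\in\overline\cG$.

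In general, choose simple functions $w^{(r)}\to w$ and $f^{(r)}\to f$ in $\Lt$. Then $\phi(f^{(r)})\to\phi(f)$ in $\Lt$ as well. Since $\cE_\eps$ is Lipschitz on bounded sets, the corresponding functions $G_\eps^{(r)}\in\overline\cG$ converge to $G_\eps$ locally uniformly.
\end{proof}

\section{The normal contraction property in several variables}
\label{sec:contraction}
We now look for pairs of measures to which Lemma~\ref{lem:reduction} applies.

\subsection{Spherical averages}
\begin{prop}
\label{prop:sphere}
Let $n,k,N$ and $\theta$ be as in Theorem~\ref{th:sphere}, and write $\theta_{[j]}=(\theta_1,\dots,\theta_j)$. Let $(\eta,\zeta)\in\bbR^k\times\bbR^n$ consist of the first $k+n$ coordinates of a uniform point on the unit sphere of $\bbR^{N+2}$. For every smooth $G:\bbR^k\times\bbR^n\to\bbR$,
\begin{multline}
\label{eq:identity}
\bbE\,G(0,\theta_{[n]})-\bbE\,G(\theta_{[k]},0)\\
=\frac1{2N}\int_0^1\bbE\left[(\Delta_zG-\Delta_yG)\left(\sqrt{1-s}\,\eta,\sqrt s\,\zeta\right)\right]\dd s.
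\end{multline}
\end{prop}
\begin{proof}
The assumption on $N$ ensures that $\theta_{[n]}$, $\theta_{[k]}$ and $(\eta,\zeta)$ are defined. Both sides of \eqref{eq:identity} are linear in $G$ and continuous for the $C^2$ norm on the closed unit ball, so we may assume that $G$ is a polynomial. Polynomials are spanned by powers of linear forms, so we may further take $G(y,z)=(a\cdot y+b\cdot z)^j$. If $j$ is zero or odd, both sides vanish. Let $j=2l$ with $l\ge1$.

For $u\in\bbR^N$, the even moments of the uniform measure on the sphere are
\[\bbE(u\cdot\theta)^{2l}=\gamma_{N,l}|u|^{2l},\qquad\gamma_{N,l}=\prod_{i=1}^l\frac{2i-1}{N+2i-2}.\]
Hence the left-hand side of \eqref{eq:identity} is $\gamma_{N,l}(|b|^{2l}-|a|^{2l})$. Next,
\[\Delta_zG-\Delta_yG=2l(2l-1)\left(|b|^2-|a|^2\right)(a\cdot y+b\cdot z)^{2l-2}.\]
By the moment formula in dimension $N+2$, the right-hand side of \eqref{eq:identity} is
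\begin{multline*}
\frac{2l-1}N\,\gamma_{N+2,l-1}\int_0^1l\left(|b|^2-|a|^2\right)\left((1-s)|a|^2+s|b|^2\right)^{l-1}\dd s\\
=\frac{2l-1}N\,\gamma_{N+2,l-1}\left(|b|^{2l}-|a|^{2l}\right).
\end{multline*}
The two sides agree, because $\gamma_{N,l}=\frac{2l-1}N\gamma_{N+2,l-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sphere}]
For $G\in\cG_{n,k}$, the right-hand side of \eqref{eq:identity} is non-negative. We may therefore apply Lemma~\ref{lem:reduction} with $\nu$ the law of $(\theta_{[k]},0)$ and $\nu'$ the law of $(0,\theta_{[n]})$. This gives \eqref{eq:sphere}.
\end{proof}

\begin{rem}
Replacing $f$ by $\rho f$ and $\phi$ by $\rho\,\phi(\cdot/\rho)$ yields \eqref{eq:sphere} on the sphere of any radius $\rho>0$. Integrating over $\rho$, we find that $\theta$ may be any rotation-invariant random vector in $\bbR^N$. In particular, \eqref{eq:sphere} holds for all $n$ and $k$ with independent standard Gaussian variables $\theta_i$.
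\end{rem}

\subsection{A dimension-free estimate}
For homogeneous forms, Theorem~\ref{th:sphere} already yields a bound independent of $n$. In general we need another argument. It consists in integrating \eqref{eq:wave} over a shrinking box, whose faces move just fast enough to absorb the part of the flux that the initial data do not control.

\begin{prop}
\label{prop:box}
Let $G\in\cG_{n,1}$ and let $\lambda_1,\dots,\lambda_n>0$ add up to $1$. Then
\[G\left(\tfrac12,0\right)+G\left(-\tfrac12,0\right)\le\sum_{i=1}^n\lambda_i\big(G(0,e_i/\lambda_i)+G(0,-e_i/\lambda_i)\big),\]
where $(e_i)$ is the canonical basis of $\bbR^n$.
\end{prop}
\begin{proof}
We denote the variables by $(t,z)$ and write $\partial_i$ for $\partial/\partial z_i$. After replacing $G$ by $\frac12(G(t,z)+G(-t,-z))-G(0,0)$, which still belongs to $\cG_{n,1}$, we may assume that $G$ is even and $G(0,0)=0$. Set
\[M_i=G(0,\pm e_i/\lambda_i)\ge0,\qquad M=\sum_i\lambda_iM_i.\]
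We have to show that $G(\frac12,0)\le M$.

We first bound the spatial derivatives. Let $R=t\,\partial_tG+z\cdot\nabla_zG-G$. The tangent plane of $G$ at $(t,z)$ lies below $G$ at the points $(0,\pm e_i/\lambda_i)$, which means that
\[|\partial_iG|\le\lambda_i(M_i+R).\]
If $z\in[-\frac12,\frac12]^n$, this and $G\ge0$ give $R\le t\,\partial_tG+\frac12(M+R)$, that is, $R\le M+2t\,\partial_tG$. Hence
\begin{equation}
\label{eq:gradient}
|\partial_iG|-2\lambda_it\,\partial_tG\le\lambda_i(M_i+M)\qquad\text{on }\bbR\times\left[-\tfrac12,\tfrac12\right]^n.
\end{equation}

For $t\in[0,\frac12]$, define
\[b_i(t)=\tfrac12-\lambda_it^2,\qquad Q_t=\prod_{i=1}^n[-b_i(t),b_i(t)],\qquad I(t)=\int_{Q_t}\partial_tG(t,z)\dd z.\]
The volume of the box is $|Q_t|=\prod_i(1-2\lambda_it^2)\ge1-2t^2$. Let $S_{i,t}$ be the union of the two faces of $Q_t$ orthogonal to $e_i$. Its surface measure (the counting measure if $n=1$) is at most $2$. Using \eqref{eq:wave}, the divergence theorem and then \eqref{eq:gradient}, we get
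\begin{align*}
I'(t)&=\int_{Q_t}\partial_t^2G-\sum_i2\lambda_it\int_{S_{i,t}}\partial_tG\\
&\le\sum_i\int_{S_{i,t}}\big(|\partial_iG|-2\lambda_it\,\partial_tG\big)\le2\sum_i\lambda_i(M_i+M)=4M.
\end{align*}
Since $G$ is even, $\partial_tG(0,\cdot)$ is odd and $I(0)=0$. Thus $I(t)\le4Mt$.

Finally, consider the average of $G(t,\cdot)$ over $Q_t$. With $U_1,\dots,U_n$ independent and uniform on $[-1,1]$, it can be written as
\[g(t)=\bbE\,G(t,Z_t),\qquad Z_t=\big(b_1(t)U_1,\dots,b_n(t)U_n\big).\]
As $\partial_iG$ is non-decreasing in $z_i$, we have $\bbE[U_i\,\partial_iG(t,Z_t)]\ge0$. Therefore
\[g'(t)=\frac{I(t)}{|Q_t|}-\sum_i2\lambda_it\,\bbE[U_i\,\partial_iG(t,Z_t)]\le\frac{4Mt}{1-2t^2}.\]
Each $z\in Q_0$ is a convex combination of the points $\sgn(z_i)e_i/\lambda_i$, with weights $\lambda_i|z_i|$, and of the origin. So $G(0,z)\le\sum_i\lambda_i|z_i|M_i$, and $g(0)\le M/4$. By Jensen's inequality,
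\[G\left(\tfrac12,0\right)\le g\left(\tfrac12\right)\le\frac M4+\int_0^{1/2}\frac{4Mt}{1-2t^2}\dd t=\left(\frac14+\log2\right)M\le M.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
Proposition~\ref{prop:box} compares two finitely supported measures of equal mass. Lemma~\ref{lem:reduction}, applied to $(\lambda_1f_1,\dots,\lambda_nf_n)$ in place of $f$, turns it into \eqref{eq:free}.

For the other two items we may assume that all $\|f_i\|_\cE$ are finite. Take $c_i>\|f_i\|_\cE$, so that $\cE(f_i/c_i)\le1$, and let $c=\sum_ic_i$. We use \eqref{eq:free} with $w=0$, the weights $c_i/c$, the functions $f_i/c_i$ and the normal contraction $\phi(c\,\cdot)/c$. By symmetry, it reads
\[\cE\left(\frac{\phi(f)}{2c}\right)\le\sum_i\frac{c_i}c\,\cE\left(\frac{f_i}{c_i}\right)\le1.\]
Hence $\|\phi(f)\|_\cE\le2c$, and the second item follows by letting $c_i\downarrow\|f_i\|_\cE$.

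Now let $\cE$ be $p$-homogeneous. Take $k=1$, $N=n$ and $w=0$ in Theorem~\ref{th:sphere}. The number $\beta=(\bbE|\theta_i|^p)^{1/p}>0$ does not depend on $i$. The triangle inequality for $\|\cdot\|_\cE$ and Minkowski's inequality give
\[\beta\,\|\phi(f)\|_\cE\le\Big(\bbE\Big\|\sum_i\theta_if_i\Big\|_\cE^p\Big)^{1/p}\le\Big(\bbE\Big(\sum_i|\theta_i|\,\|f_i\|_\cE\Big)^p\Big)^{1/p}\le\beta\sum_i\|f_i\|_\cE,\]
which is the third item.
\end{proof}

\section{Optimality}
\label{sec:optimal}
Our examples only involve indicator functions, so the main task is to find a suitable connectivity function.

\subsection{Forms with prescribed values on indicators}
\begin{lem}
\label{lem:forms}
Let $\mu$ be a connectivity function on a finite set $X$ and let $p\in[1,\infty)$. There is a $p$-homogeneous non-bilinear Dirichlet form $\cE:\bbR^X\to[0,\infty)$ with $\cE(\one_A)=\mu(A)$ for all $A\subset X$. For $p=1$, one can take the functional $\cL$ of Example~\ref{ex:lovasz}.
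\end{lem}
\begin{proof}
Call $\cE:\bbR^X\to[0,\infty)$ \emph{admissible} if it is convex, even, invariant under the addition of constants, and satisfies \eqref{eq:minmax}. We claim that such a functional is a non-bilinear Dirichlet form. It is continuous, being convex and finite. Applying \eqref{eq:minmax} to $f\wedge(g+\alpha)$ and $g-\alpha$, and then exchanging $f$ and $g$, we get
\begin{align*}
\cE(H_\alpha(f,g))+\cE(f\wedge(g-\alpha))&\le\cE(f\wedge(g+\alpha))+\cE(g),\\
\cE(H_\alpha(g,f))+\cE(g\wedge(f-\alpha))&\le\cE(g\wedge(f+\alpha))+\cE(f).
\end{align*}
The functions $f\wedge(g\pm\alpha)$ and $g\wedge(f\mp\alpha)$ differ by a constant. Adding the two lines and cancelling the corresponding finite terms gives \eqref{eq:H}, as claimed.

By Lov\'asz's theorem \cite{Lov}, the extension $\cL$ of a submodular set function is convex. It is clearly positively $1$-homogeneous and invariant under the addition of constants, and $\cL(\one_A)=\mu(A)$. It is even because $\mu(X\setminus A)=\mu(A)$, and it satisfies \eqref{eq:minmax} by the submodularity of $\mu$ applied to level sets. This settles the case $p=1$.

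For $p>1$, define
\[\cL_s(u)=\min\{\cL(h):\|h-u\|_\infty\le s\},\qquad\cE(u)=C_p\int_0^\infty\cL_s(u)\,s^{p-2}\dd s,\]
where $1/C_p=\int_0^{1/2}(1-2s)s^{p-2}\dd s$. Each $\cL_s$ inherits convexity, evenness and invariance under constants from $\cL$. It also inherits \eqref{eq:minmax}: if $h,h'$ are within distance $s$ of $u,u'$, then $h\vee h'$ and $h\wedge h'$ are within distance $s$ of $u\vee u'$ and $u\wedge u'$. The function $s\mapsto\cL_s(u)$ is non-increasing, bounded by $\cL(u)$, and zero for $s\ge\|u\|_\infty$. Hence $\cE$ is finite and admissible. It is $p$-homogeneous, since $\cL_s(cu)=c\,\cL_{s/c}(u)$ for $c>0$.

It remains to see that $\cL_s(\one_A)=(1-2s)_+\mu(A)$. For $s\ge\frac12$, take $h=\frac12$. For $s<\frac12$, any competitor $h$ satisfies $\{h>t\}=A$ for $t\in(s,1-s)$, so $\cL(h)\ge(1-2s)\mu(A)$, with equality for $h=s+(1-2s)\one_A$.
\end{proof}

\subsection{Reed--Muller codes}
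We use the standard connectivity function of the matroid of a self-dual Reed--Muller code.

\begin{prop}
\label{prop:RM}
Let $r\ge0$, $d=2r+1$ and $X=\bbF_2^d$. Let $B$ be the set of points of $X$ with at most $r$ non-zero coordinates. There is a connectivity function $\mu$ on $X$ such that $\mu(B)=4^r$, and $\mu(A)=\binom{2r}r$ for every affine hyperplane $A\subset X$.
\end{prop}
\begin{proof}
Let $W$ be the space of polynomial functions $X\to\bbF_2$ of degree at most $r$. The monomials $\prod_{j\in S}x_j$ with $|S|\le r$ form a basis, so $\dim W=4^r$. For $A\subset X$, let $\rk(A)$ be the dimension of $\{P|_A:P\in W\}$. Equivalently, $\rk(A)$ is the dimension of the span in $W^*$ of the evaluations at the points of $A$, so $\rk$ is submodular. It follows that
\[\mu(A)=\rk(A)+\rk(X\setminus A)-4^r\]
is a connectivity function. Since $W$ is invariant under invertible affine maps of $X$, so is $\rk$.

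An affine hyperplane $A$ and its complement are both affine images of $\{x_d=0\}$. They therefore have rank $\sum_{j\le r}\binom{2r}j=\frac12\left(4^r+\binom{2r}r\right)$, which gives $\mu(A)=\binom{2r}r$.

Let $P\in W$ be non-zero, and let $S$ be minimal for inclusion among the sets whose monomial appears in $P$. Then $P$ equals $1$ at the point with support $S$, and this point lies in $B$. Thus $\rk(B)=4^r$. As $X\setminus B=B+(1,\dots,1)$, we also have $\rk(X\setminus B)=4^r$, so $\mu(B)=4^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:optimal}]
For $q\in[1,2]$ we have $|a|_q\le n^{1/q-1/2}|a|$ on $\bbR^n$. So if $\phi$ is an $\ell^q$ contraction, then $n^{1/2-1/q}\phi\in\Phi_{n,1}$, and the upper bound in \eqref{eq:K} follows from Theorem~\ref{th:free}. The lower bound is the case $p=1$ of \eqref{eq:lower}, which we now prove.

If $n\le5$, the factor in \eqref{eq:lower} is less than $1$. It then suffices to take $\phi(a)=a_1$, $f_2=\dots=f_n=0$ and any $p$-homogeneous form from Lemma~\ref{lem:forms} with $\|f_1\|_\cE>0$. Assume that $n\ge6$, and let $d=2r+1$ be the largest odd integer not exceeding $n/6$. Then $n/6<d+2\le3d$, so $d\ge n/18$. Let $X$, $B$ and $\mu$ be given by Proposition~\ref{prop:RM}, and $\cE$ by Lemma~\ref{lem:forms}.

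We choose the functions $f_i$ by the usual random coding argument. Let $\ell_1,\dots,\ell_n$ be independent uniformly distributed linear forms on $X$. For fixed $x\ne0$, the number of indices $i$ with $\ell_i(x)=1$ is binomial with parameters $n$ and $\frac12$. By Hoeffding's inequality, it is smaller than $n/4$ with probability at most $e^{-n/8}$. Since $2^de^{-n/8}\le2^{n/6}e^{-n/8}<1$, we can fix the forms so that this number is at least $n/4$ for every $x\ne0$. Set $f_i=\one_{\{\ell_i=1\}}$. Then $f(0)=0$ and
\[|f(x)-f(x')|_q\ge\delta:=(n/4)^{1/q},\qquad\forall x\ne x'.\]
Define
\[\phi(a)=\delta\wedge\min_{x\in B}|a-f(x)|_q,\qquad a\in\bbR^n.\]
This is an $\ell^q$ contraction, since $0\in B$, and $\phi(f)=\delta\one_{X\setminus B}$. Each set $\{\ell_i=1\}$ is an affine hyperplane or is empty, and not all of them are empty. Therefore
\[\|\phi(f)\|_\cE=\delta\,4^{r/p},\qquad0<\sum_i\|f_i\|_\cE\le n\binom{2r}r^{1/p}.\]
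Finally,
\[4^{2r}\binom{2r}r^{-2}=\prod_{j=1}^r\frac{(2j)^2}{(2j-1)^2}\ge\prod_{j=1}^r\frac{2j+1}{2j-1}=d,\]
so that
\[\frac{\|\phi(f)\|_\cE}{\sum_i\|f_i\|_\cE}\ge\frac\delta n\,d^{\frac1{2p}}\ge\frac1{4\sqrt{18}}\,n^{\frac1q-1+\frac1{2p}}.\]
As $4\sqrt{18}<17$, this proves \eqref{eq:lower}.
\end{proof}

\begin{rem}
\label{rem:seven}
Inequality \eqref{eq:classical} already fails on eight points with $n=7$. Take $p=q=r=1$, and let $\ell_1,\dots,\ell_7$ be the non-zero linear forms on $\bbF_2^3$. Any two points are separated by exactly four of them, so the construction works with $\delta=4$. It gives $\cE(\phi(f))=4\cdot4=16$, whereas $\sum_i\cE(f_i)=7\cdot2=14$.
\end{rem}

\section{Future directions}
\label{sec:future}
Some quantitative questions remain. We do not know whether the factor $2$ in Theorem~\ref{th:free} can be replaced by $1$ for non-homogeneous forms. Among $p$-homogeneous forms, the best constant in \eqref{eq:classical} lies between $n^{1/(2p)}/17$ and $\sqrt n$, so we have determined its order only for $p=1$. The least $n$ for which \eqref{eq:classical} can fail lies between $2$ and $7$, by \eqref{eq:BH} and Remark~\ref{rem:seven}.

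It is also natural to ask whether Theorem~\ref{th:sphere} holds with $N=\max(n,k)$. We have shown this when $\min(n,k)\le2$, and the first remaining case is $n=k=N=3$. The argument of \cite{BC} for the Kneser--Poulsen conjecture stops at the same dimension, which suggests that a new idea is needed there.

\begin{thebibliography}{99}

\bibitem{AR}
{\sc J.~Ansari and L.~R\"uschendorf}, {\em Ordering results for elliptical distributions with applications to risk bounds}, J. Multivariate Anal., 182 (2021).

\bibitem{Asg}
{\sc L.~\'Asgeirsson}, {\em \"Uber eine Mittelwertseigenschaft von L\"osungen homogener linearer partieller Differentialgleichungen 2.~Ordnung mit konstanten Koeffizienten}, Math. Ann., 113 (1937), pp.~321--346.

\bibitem{BP}
{\sc P.~B\'enilan and C.~Picard}, {\em Quelques aspects non lin\'eaires du principe du maximum}, in S\'eminaire de Th\'eorie du Potentiel, Paris, No.~4, Lecture Notes in Math. 713, Springer, 1979.

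\bibitem{BD}
{\sc A.~Beurling and J.~Deny}, {\em Dirichlet spaces}, Proc. Nat. Acad. Sci. U.S.A., 45 (1959), pp.~208--215.

\bibitem{BC}
{\sc K.~Bezdek and R.~Connelly}, {\em Pushing disks apart---the Kneser--Poulsen conjecture in the plane}, J. Reine Angew. Math., 553 (2002), pp.~221--236.

\bibitem{BoHi}
{\sc N.~Bouleau and F.~Hirsch}, {\em Dirichlet Forms and Analysis on Wiener Space}, de Gruyter, 1991.

\bibitem{Bre}
{\sc H.~Brezis}, {\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BDS}
{\sc G.~Brigati and L.~Dello Schiavo}, {\em Non-linear Dirichlet functionals: Markovianity, locality, invariance}, arXiv:2510.02942.

\bibitem{BH}
{\sc G.~Brigati and I.~Hartarsky}, {\em The normal contraction property for non-bilinear Dirichlet forms}, Potential Anal., 60 (2024); arXiv:2205.02928.

\bibitem{CG}
{\sc F.~Cipriani and G.~Grillo}, {\em Nonlinear Markov semigroups, nonlinear Dirichlet forms and applications to minimal surfaces}, J. Reine Angew. Math., 562 (2003), pp.~201--235.

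\bibitem{Cla}
{\sc B.~Claus}, {\em Energy spaces, Dirichlet forms and capacities in a nonlinear setting}, Potential Anal., 58 (2023), pp.~159--179.

\bibitem{EM}
{\sc S.~Eriksson-Bique and M.~Murugan}, {\em On the energy image density conjecture of Bouleau and Hirsch}, arXiv:2510.13659.

\bibitem{Kah}
{\sc J.-P.~Kahane}, {\em Une in\'egalit\'e du type de Slepian et Gordon sur les processus gaussiens}, Israel J. Math., 55 (1986), pp.~109--110.

\bibitem{KS}
{\sc N.~Kajino and R.~Shimizu}, {\em Contraction properties and differentiability of $p$-energy forms with applications to nonlinear potential theory on self-similar sets}, arXiv:2404.13668, version of November 2026.

\bibitem{LT}
{\sc M.~Ledoux and M.~Talagrand}, {\em Probability in Banach Spaces}, Springer, 1991.

\bibitem{Lov}
{\sc L.~Lov\'asz}, {\em Submodular functions and convexity}, in Mathematical Programming: The State of the Art, Springer, 1983, pp.~235--257.

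\bibitem{MR}
{\sc Z.-M.~Ma and M.~R\"ockner}, {\em Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer, 1992.

\bibitem{Mau}
{\sc A.~Maurer}, {\em A vector-contraction inequality for Rademacher complexities}, in Algorithmic Learning Theory, Springer, 2016, pp.~3--17.

\bibitem{MS}
{\sc K.~Murota and A.~Shioura}, {\em Fundamental properties of M-convex and L-convex functions in continuous variables}, IEICE Trans. Fundamentals, E87-A (2004), pp.~1042--1052.

\bibitem{Puc}
{\sc S.~Puchert}, {\em Nonlinear Beurling--Deny criteria}, arXiv:2502.03691.

\bibitem{Raz}
{\sc A.~A.~Razborov}, {\em On submodular complexity measures}, in Boolean Function Complexity, London Math. Soc. Lecture Note Ser. 169, Cambridge University Press, 1992, pp.~76--83.

\bibitem{SZ}
{\sc M.~Schmidt and I.~Zimmermann}, {\em The extended Dirichlet space and criticality theory for nonlinear Dirichlet forms}, arXiv:2501.18391.

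\end{thebibliography}
\end{document}
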